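# Cobham's theorem fails for automatic sets of rational numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rowland and Shallit conjectured that a set of rational numbers that is automatic in two multiplicatively independent bases is the set of quotients of a semilinear set. We disprove this for every pair of bases at once. We construct an infinite set $E$ of integers, of density zero, such that $\mathbb Q_{\ge0}\setminus E$ is automatic in every base. The construction also shows that equality and semilinearity of automatic sets of rationals are undecidable, even for sets that are automatic in every base.

## 1. Introduction

A relation $R\subseteq\mathbb N\times\mathbb N_{>0}$ is *$k$-recognizable* if a finite automaton reading the base-$k$ digits of $x$ and $y$ in parallel accepts exactly the pairs $(x,y)\in R$. Recognizable subsets of $\mathbb N$ are defined in the same way. Put
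$$\operatorname{quo}(R)=\{x/y:(x,y)\in R\}.$$
Following Rowland and Shallit [13], a set $S\subseteq\mathbb Q_{\ge0}$ is *$k$-automatic* if $S=\operatorname{quo}(R)$ for some $k$-recognizable $R$. The fractions need not be reduced.

We call $S$ *semilinear* if $S=\operatorname{quo}(A)$, where $A$ is a finite union of sets $v_0+\mathbb Nv_1+\dots+\mathbb Nv_r$ with $v_i\in\mathbb N^2$. Such a set $S$ is automatic in every base.

Cobham's theorem [7] says that a subset of $\mathbb N$ recognizable in two multiplicatively independent bases is ultimately periodic. Among their open problems, Rowland and Shallit proposed the following analogue, which we paraphrase.

**Conjecture [13].** If $k,l\ge2$ are multiplicatively independent, then every set $S\subseteq\mathbb Q_{\ge0}$ that is both $k$-automatic and $l$-automatic is semilinear.

### Previous results

Rowland and Shallit proved that a subset of $\mathbb N$ is $k$-automatic as a set of rationals exactly when it is $k$-recognizable. The conjecture therefore holds for subsets of $\mathbb N$. Analogues of Cobham's theorem hold in related models, such as sets of reals accepted by automata on infinite words [3] and self-similar compact subsets of $\mathbb R$ [1]. To my knowledge, the conjecture had not been decided for any pair of bases.

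On the algorithmic side, it is decidable whether a $k$-recognizable subset of $\mathbb N$ is ultimately periodic (Honkala [12]). It is decidable whether a $k$-automatic set of rationals is infinite, and whether it equals $\mathbb N$ [13]. It is undecidable whether it contains a power of $k$ (Endrullis, Shallit and Smith [8]).

### New results

Write $\lg n=\lfloor\log_2n\rfloor$.

**Theorem A.** Let $H\subseteq\mathbb N$ be decidable in deterministic linear space, with inputs written in binary. There is a set $E$ of positive integers, of density zero, such that
$$\{\lg n:n\in E\}=H$$
and $\mathbb Q_{\ge0}\setminus E$ is $k$-automatic for every $k\ge2$.

**Corollary B.** There is a set $S\subseteq\mathbb Q_{\ge0}$ that is automatic in every base and is not semilinear. It can be chosen so that $S\cap\mathbb N$ is not recognizable in any base. In particular, the conjecture is false for every pair $k,l$.

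**Theorem C.** Fix $k\ge2$. Given automata for $k$-recognizable relations $R$ and $R'$, each of the following is undecidable:

- whether $\operatorname{quo}(R)=\mathbb Q_{\ge0}$;
- whether $\operatorname{quo}(R)=\operatorname{quo}(R')$;
- whether $\operatorname{quo}(R)$ is semilinear.

This remains true under the promise that the quotient sets are automatic in every base.

### Method

Our setting resembles that of Charlier, Cisternino and Massuir [5] for multiples of the Thue–Morse set. They form the product of a fixed automaton with the carry automaton for multiplication by $n$, and determine which carry states can be distinguished by the digits read. The same product governs our problem: $n$ is a quotient of an automaton $\mathcal A$ exactly when the product of $\mathcal A$ with the automaton for $x=ny$ accepts some pair.

We use multiplication by $n$ to store information. For certain *marked* integers $n$, the digits of $ny$ reveal both the earlier digits of $y$ and the digits of $n$, provided that $y$ is sparse. A fixed automaton can then run a logarithmic-space computation on $n$. In particular, an automaton in one base can test whether $n$ is marked in the other bases.

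Two ideas come from earlier work. Endrullis, Shallit and Smith [8] use multiplication by $k^N$ as a delay line, and our marked integers replace these powers by numbers that can serve in many bases at once. To construct them, we choose digits from the top down and tolerate some exceptions, as do Bloom and Croot [2] for integers with small digits in several bases.

## 2. Preliminaries

Digits are always listed least significant first and padded with zeros when needed. We use four standard facts.

**(F1)** The $k$-recognizable relations are effectively closed under Boolean operations, and include all relations defined by linear inequalities and congruences. A relation is $k^a$-recognizable, for $a\ge1$, exactly when it is $k$-recognizable, and the conversion is effective. The reading direction and the padding convention do not matter. See [4].

**(F2)** Every semilinear subset of $\mathbb N^2$ is defined by a Boolean combination of linear inequalities and congruences with integer coefficients. This follows from [9] and Presburger's quantifier elimination.

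**(F3)** Iterated addition, iterated multiplication and division with remainder of binary integers are computable in logarithmic space [6, 11]. Functions computable in logarithmic space are closed under composition.

**(F4)** Every language decidable in deterministic logarithmic space is accepted by a deterministic two-way finite automaton with $h$ read-only heads, for some $h$ [10]. The conversion is effective, given the machine and its space bound.

We call the device in (F4) an *$h$-head automaton*. Its inputs will be nonempty. We assume that its heads start on the first letter, never leave the word, and sense whether they are on the first or last letter. This model is equivalent to the one with endmarkers, with the same number of heads. The automaton accepts by entering an accepting state, and its initial state is not accepting.

**Lemma 1.** If $S$ is semilinear, then $S\cap\mathbb N$ is ultimately periodic.

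*Proof.* Let $S=\operatorname{quo}(A)$, describe $A$ as in (F2), and let $M$ be a common multiple of the moduli. Consider one of the inequalities $ax+by\ge g$ at a point $(ny,y)$ with $y\ge1$. If $a=0$, its truth does not depend on $n$. If $a\ne0$ and $n>|b|+|g|$, its truth depends only on the sign of $a$.

Thus there is an $n_0$ such that
$$(ny,y)\in A\iff((n+M)y,y)\in A$$
for all $n\ge n_0$ and all $y\ge1$. Hence $n\in S\iff n+M\in S$ for $n\ge n_0$. ∎

## 3. Marked integers

Throughout Sections 3 and 4, fix integers
$$c\ge2,\qquad q\ge16c^2,\qquad W=2c+1,\qquad B=q^W.$$
A *digit* means a base-$B$ digit. Each digit consists of $W$ base-$q$ digits, which we call its *subdigits*. A subdigit $a$ has *type* $t\in\{0,1\}$ if
$$\frac t{2c}\le\frac aq<\frac t{2c}+\frac1{8c^2}.$$
Let $D_t$ be the set of digits in which all subdigits, with at most one exception, have type $t$.

No subdigit has both types, $0$ has type $0$, and $q-1$ has neither type. Therefore
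$$D_0\cap D_1=\varnothing,\qquad 0\in D_0,\qquad B-1\notin D_0\cup D_1.\tag{1}$$

The next lemma says that a short sum of such digits reveals how many summands came from $D_1$.

**Lemma 2.** There is a function $\varphi:\{0,\dots,B-1\}\to\mathbb N$ with the following property. If $0\le r\le c$, $a_1,\dots,a_r\in D_0\cup D_1$ and $0\le\gamma\le c$, then
$$\varphi\big((a_1+\dots+a_r+\gamma)\bmod B\big)=\#\{i:a_i\in D_1\}.$$

*Proof.* Let $\varphi(d)$ be the value taken by $\lfloor2ca/q\rfloor$ on a majority of the $W$ subdigits $a$ of $d$. If there is no majority value, put $\varphi(d)=0$.

Let $j=\#\{i:a_i\in D_1\}$. Add the $a_i$ in base $q$, with initial carry $\gamma$. Every carry is at most $c$, because $c(q-1)+c=cq$.

Each summand has at most one exceptional subdigit. So at least $W-c=c+1$ columns contain no exceptional subdigit. In such a column, the total $\tau$, including the incoming carry, satisfies
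$$\frac j{2c}\le\frac\tau q\le\frac j{2c}+\frac1{8c}+\frac1{16c}<\frac{j+1}{2c}\le1.$$
The subdigit produced in this column is therefore $\tau$, and $\lfloor2c\tau/q\rfloor=j$. These columns form a majority. ∎

**Definition.** An integer $n$ is *marked* if $n=\sum_{i<N}d_iB^i$ for a word
$$w(n)=d_0d_1\cdots d_{N-1}\in D_0^*\,D_1\,D_0\,D_0.$$
Let $T=T(c,q)$ be the set of marked integers.

The only digit of $n$ in $D_1$ is $d_{N-3}$. Hence $n$ determines $N$ and $w(n)$.

**Lemma 3.** The set $\mathbb Q_{\ge0}\setminus T$ is $B$-automatic.

*Proof.* We give three $B$-recognizable relations whose quotient sets avoid $T$ and together cover its complement.

Let $R_1$ consist of the pairs $(x,y)$ with $y>0$ such that some prime factor of $B$ divides $y$ but not $x$. Its quotients are exactly the nonnegative rationals whose reduced denominator is not coprime to $B$.

Every other $\theta\in\mathbb Q_{\ge0}$ has the form $a/b$ with $\gcd(b,B)=1$. It has a unique $B$-adic expansion, which determines it. It lies in $T$ exactly when this expansion lies in
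$$\Omega=D_0^*D_1D_0D_0\,0^\omega.$$
Let $P$ be the regular language of finite prefixes of sequences in $\Omega$. A sequence all of whose prefixes lie in $P$ belongs to $\Omega$ or to $D_0^\omega$. So two cases remain.

*The expansion has a prefix outside $P$.* Let $R_2$ consist of the pairs $(x,y)$ such that, for some $j\ge1$, we have $y\equiv1\pmod{B^j}$ and the first $j$ digits of $x$ form a word outside $P$.

If $x=ny$ and $y\equiv1\pmod{B^j}$, then $x\equiv n\pmod{B^j}$. Thus $\operatorname{quo}(R_2)$ avoids $T$. Conversely, suppose that the expansion of $a/b$ has a prefix of length $j$ outside $P$. Choose $u>0$ with $ub\equiv1\pmod{B^j}$. Then $(ua,ub)\in R_2$.

*The expansion lies in $D_0^\omega$.* Put
$$\Delta=\{(d-d'-\kappa)\bmod B:\ d,d'\in D_0,\ \kappa\in\{0,1\}\}.$$
Let $R_3$ consist of the pairs $(x,B^j-1)$ such that $j\ge3$ and every digit of $x$ lies in $\Delta$.

Suppose that $\theta=a/b$ has its expansion in $D_0^\omega$. Choose $j\ge3$ with $b\mid B^j-1$. Then $x=B^j\theta-\theta$ is a nonnegative integer. Subtracting the two $B$-adic expansions shows that all its digits lie in $\Delta$. Thus $\theta\in\operatorname{quo}(R_3)$.

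It remains to see that $\operatorname{quo}(R_3)$ avoids $T$. Let $n\in T$, with $w(n)=d_0\cdots d_{N-1}$, and let $j\ge3$. Since $j+N-3\ge N$, the digit of $B^jn-n$ at position $j+N-3$ is $(d_{N-3}-\kappa')\bmod B$ for some borrow $\kappa'\in\{0,1\}$. If this digit were in $\Delta$, we would have
$$d_{N-3}+d'+\kappa\equiv d+\kappa'\pmod B$$
with $d,d'\in D_0$ and $\kappa\in\{0,1\}$. By Lemma 2, $\varphi$ takes the value $1$ on the left side and $0$ on the right side, a contradiction.

Hence $\operatorname{quo}(R_1\cup R_2\cup R_3)=\mathbb Q_{\ge0}\setminus T$. ∎

## 4. Multiplication by a marked integer as a memory

Let $n\in T$, with $w(n)=d_0\cdots d_{N-1}$. Write $x_s$ and $y_s$ for the digits of integers $x$ and $y$, and put $y_s=0$ for $s<0$.

Call $y$ *sparse* if any $N$ consecutive digits of $y$ have sum at most $c$. *Row $r$* of an integer is the list of its digits at positions $rN,\dots,rN+N-1$.

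The product $x=ny$ is computed by the carry recurrence
$$\sigma_s=\sum_{i<N}d_i\,y_{s-i},\qquad \gamma_0=0,\qquad \sigma_s+\gamma_s=x_s+B\gamma_{s+1}.\tag{2}$$
If $y$ is sparse, then $\sigma_s\le c(B-1)$. An incoming carry at most $c$ then produces an outgoing carry at most $c$, so all $\gamma_s\le c$.

Define the *echo* of $x$ by
$$e_0=e_1=e_2=0,\qquad e_s=\varphi(x_{s-3})\quad(s\ge3).$$
A finite automaton reading $x$ can compute the echo without knowing $n$ or $N$.

**Lemma 4 (recalling $y$).** If $y$ is sparse and $x=ny$, then $e_s=y_{s-N}$ for all $s\ge0$.

*Proof.* The number $\sigma_s$ is a sum of at most $c$ elements of $D_0\cup D_1$, counted with multiplicity. Exactly $y_{s-N+3}$ of them lie in $D_1$. Lemma 2 and (2) give $\varphi(x_s)=y_{s-N+3}$, which proves the claim for $s\ge3$. For $s<3$ both sides vanish, since $N\ge3$. ∎

**Lemma 5 (reading $n$).** Suppose that $y$ is sparse and that its rows $r,r+1,\dots,r+c+2$ are equal. Let $a_0\cdots a_{N-1}$ and $b_0\cdots b_{N-1}$ be rows $r+c+1$ and $r+c+2$ of
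$$n\big(y+B^{(r+c+2)N}\big).$$
Then, for $0\le i<N$,
$$d_i=(b_i-a_i-\kappa_i)\bmod B,\qquad
\kappa_i=\begin{cases}1&\text{if } i>0\text{ and }b_{i-1}<a_{i-1},\\0&\text{otherwise.}\end{cases}\tag{3}$$

*Proof.* Consider (2) for the product $ny$. The values $\sigma_s$ in a row depend only on that row of $y$ and the preceding one. They therefore form the same list in each of the rows $r+1,\dots,r+c+2$.

In each of these rows, the outgoing carry is obtained from the incoming carry by one and the same nondecreasing map $f:\{0,\dots,c\}\to\{0,\dots,c\}$. Every orbit of $f$ is monotone, so it reaches a fixed point within $c$ steps. Thus rows $r+c+1$ and $r+c+2$ have the same incoming carry, and these two rows of $ny$ are equal.

Adding $nB^{(r+c+2)N}$ leaves the first of them unchanged and adds $n$ to the second. Hence
$$a_i+d_i+\kappa_i=b_i+B\kappa_{i+1}$$
for carries $\kappa_i\in\{0,1\}$ with $\kappa_0=0$. By (1), $0\le d_i+\kappa_i\le B-1$. So $\kappa_{i+1}=1$ exactly when $b_i<a_i$. ∎

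**Proposition 6.** Let $\mathcal M$ be an $h$-head automaton over $\{0,\dots,B-1\}$, and suppose that $c\ge2^{h+3}$. Then
$$\mathbb Q_{\ge0}\setminus\{n\in T:\mathcal M\text{ does not accept }w(n)\}$$
is $B$-automatic.

*Proof.* By Lemma 3, it suffices to construct a $B$-recognizable relation $R$ such that, for every $n\in T$,
$$n\in\operatorname{quo}(R)\iff\mathcal M\text{ accepts }w(n).\tag{4}$$
Quotients of $R$ outside $T$ do not matter.

**The automaton.** We describe a finite automaton $\mathcal A$ that reads $(x_s,y_s)$ for $s=0,1,\dots$ and computes the echo $e_s$.

It requires $y_s<2^{h+2}$ and regards $y_s$ as $h+2$ bits. The least significant is the *probe bit*, the next is the *clock bit*, and the others are the $h$ *head bits*. We use the same names for the corresponding bits of $e_s$.

A *segment* starts at each position where the clock bit of $y_s$ is $1$, and ends just before the next such position. Segments are grouped into consecutive *rounds* of $c+3$ segments. Each round will simulate one step of $\mathcal M$. The automaton rejects if any of the following rules is violated.

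1. The clock bit of $y_s$ is $1$ exactly when $s=0$ or the clock bit of $e_s$ is $1$.
2. The probe bit of $y_s$ is $1$ exactly at the first position of the last segment of each round.
3. Each head bit of $y$ is $1$ exactly once in each segment. We call that place the position of the head.
4. In the first segment of the first round, all heads are at the first position.
5. In every segment other than the first of its round, the head bits of $y_s$ equal those of $e_s$.
6. In the first segment of each later round, the $j$th head bit of the echo is $1$ at exactly one position $s$, and head $j$ is at position $s+\delta_j$. Here $\delta_j\in\{-1,0,1\}$ is the move computed at the end of the preceding round.

The moves are computed as follows. The automaton stores a state of $\mathcal M$, starting with the initial state. In each of the last two segments of a round, it records the digits of $x$ at and just before each head position. It also records which heads are at the first or last position of the segment.

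When a clock bit satisfying rule 1 signals that a round has ended, $\mathcal A$ applies formula (3) to the recorded digits. It treats the results as the letters scanned by the heads and performs one transition of $\mathcal M$. This gives a new state and the moves $\delta_j$. If no transition exists, $\mathcal A$ rejects. If the new state is accepting, $\mathcal A$ stops checking the rules and accepts, whatever digits follow. It accepts in no other way.

All of this needs only finite memory. In particular, rule 6 compares positions at distance at most one. Let $R$ be the accepted relation. Rule 1 ensures that $y>0$.

**Proof of "⇒" in (4).** Suppose that $\mathcal A$ accepts $(ny,y)$ at position $s^*$, where $n\in T$ and $N=|w(n)|$. We show by induction on $s\le s^*$ that
$$e_s=y_{s-N},\quad\text{and the clock bit of }y_s\text{ is }1\text{ exactly when }N\mid s.\tag{5}$$

Assume (5) at all positions below $s$. Below $s$, the segments then coincide with the rows, the last one possibly incomplete. Each of the $h+2$ bits equals $1$ at most once in a segment, so each segment has digit sum less than $2^{h+2}$. Any $N$ consecutive positions meet at most two rows. Since $c\ge2^{h+3}$, the integer $y\bmod B^s$ is sparse.

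The digits of $ny$ below position $s$ are those of $n(y\bmod B^s)$. Lemma 4 therefore gives $e_s=y_{s-N}$. Rule 1 now gives the second part of (5).

Thus, up to $s^*$, the segments are the rows, and the echo in each row is the preceding row of $y$. By rules 2 and 5, the $c+3$ rows of a round are equal apart from the single probe bit.

Truncate $y$ at the end of a round and remove that round's probe bit. The result satisfies the hypotheses of Lemma 5. Hence, for a head at position $i$ of its row, the letter computed by $\mathcal A$ is $d_i$. By rules 4 and 6 and induction on the rounds, $\mathcal A$ follows the computation of $\mathcal M$ on $w(n)$. So $\mathcal M$ accepts $w(n)$.

**Proof of "⇐" in (4).** Suppose that $\mathcal M$ first enters an accepting state on $w(n)$ after $t$ steps. Form $y$ from $t$ rounds, each consisting of $c+3$ rows of length $N$. Put a clock bit at the start of each row, and place the probe bits according to rule 2. In every row of the $i$th round, let the head bits record the head positions of $\mathcal M$ before its $i$th step. End $y$ with one more digit containing only a clock bit.

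This $y$ is sparse. By Lemma 4 the echo of $ny$ is $e_s=y_{s-N}$, and by Lemma 5 the automaton computes the scanned letters correctly. All the rules hold until the final clock bit, where $\mathcal A$ accepts $(ny,y)$. ∎

The hypothesis $c\ge2^{h+3}$ involves only the number of heads of $\mathcal M$. It places no restriction on the number of states or on $B$. This will be essential in Section 6.

## 5. Integers marked in many bases

Fix $c\ge2$ and $W=2c+1$. Put $B_1=32c^2$. For $k\ge2$, define
$$q_k=\text{the least power of }k\text{ that is at least }B_{k-1}^2,\qquad B_k=q_k^W,\qquad T_k=T(c,q_k).$$
Then $B_k$ is a power of $k$, and Sections 3 and 4 apply with $q=q_k$. Let
$$G_c=\{n\ge1:\ n\in T_k\text{ for every }k\ge2\text{ with }B_k\le\lg n\}.$$

For each $k$, the set $G_c\setminus T_k$ is finite, because its elements are less than $2^{B_k}$. By (1), the elements of $T_2$ omit the digit $B_2-1$. Hence $G_c$ has density zero.

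**Proposition 7.** For every $m\ge0$, the set $G_c$ meets $[2^m,2^{m+1})$.

*Proof.* If $m<B_2$, there is no condition to satisfy. Otherwise, let $K$ be the largest index with $B_K\le m$. For $2\le k\le K$, define $p_k\ge0$ by
$$B_k^{p_k+1}\le2^m<B_k^{p_k+2}.$$
For $j\ge1$, put $t(k,j)=1$ if $p_kW<j\le(p_k+1)W$, and $t(k,j)=0$ otherwise.

We shall choose a real number $z\in[2^m,2^{m+1})$ and take $n=\lfloor z\rfloor$. The base-$q_k$ digit of $n$ of weight $q_k^{j-1}$ is
$$a(k,j)=\big\lfloor q_k\{z/q_k^j\}\big\rfloor,$$
where braces denote the fractional part. We want $a(k,j)$ to have type $t(k,j)$, with at most one exception among any $W$ consecutive values of $j$.

**Step 1: select well-separated scales.** Call positive numbers $u,v$ *$\lambda$-close* if $1/\lambda<u/v<\lambda$. Start with $U_{K+1}=\{2^m\}$. For $k=K,K-1,\dots,2$, call $(k,j)$ *blocked* if $q_k^j$ is $B_{k-1}$-close to an element of $U_{k+1}$, and put
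$$U_k=U_{k+1}\cup\{q_k^j:\ j\ge1,\ q_k^j<2^m,\ (k,j)\text{ is not blocked}\}.$$

By downward induction, no two distinct elements of $U_k$ are $B_{k-1}$-close. For two old elements this follows from $B_k\ge B_{k-1}$. For two new elements it follows from $q_k\ge B_{k-1}$. For an old and a new element it holds by definition.

A power already in $U_{k+1}$ is blocked. So each element of $U_2$ other than $2^m$ was added for exactly one pair $(k,j)$.

**Step 2: few scales are blocked.** Suppose that $(k,j)$ and $(k,j')$ are blocked by $u$ and $u'$ in $U_{k+1}$, where $1\le j'-j\le W-1$. Since $q_k\ge B_{k-1}^2$,
$$1\le\frac{q_k^{j'-j}}{B_{k-1}^2}<\frac{u'}u<q_k^{j'-j}B_{k-1}^2\le B_k.$$
Then $u$ and $u'$ are distinct and $B_k$-close, contrary to Step 1. So, for each $k$, at most one of any $W$ consecutive values of $j$ is blocked.

**Step 3: choose $z$.** List $U_2$ as $2^m=u_0>u_1>\dots>u_r$. By Step 1, $u_{i-1}\ge32c^2u_i$. We construct nested half-open intervals $I_i$ of length at least $u_i/(16c^2)$, starting with $I_0=[2^m,2^{m+1})$.

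The interval $I_{i-1}$ has length at least $2u_i$. It therefore contains $[vu_i,(v+1)u_i)$ for some integer $v$. Let $(k,j)$ be the pair for which $u_i=q_k^j$ was added, and put
$$I_i=u_i\cdot\Big[\,v+\frac{t(k,j)}{2c}+\frac1{16c^2},\ \ v+\frac{t(k,j)}{2c}+\frac1{8c^2}\Big).$$
This interval lies in $I_{i-1}$ and has the required length. Choose any $z\in I_r$.

**Step 4: check the digits.** Suppose that $(k,j)$ is not blocked.

If $q_k^j<2^m$, then Step 3 and the inequality $1/q_k\le1/(16c^2)$ show that $a(k,j)$ has type $t(k,j)$.

If $q_k^j\ge2^m$, then $q_k^j\ge32c^2\,2^m$, because $2^m\in U_{k+1}$. In this case $t(k,j)=0$ and $z/q_k^j<1/(16c^2)$. So $a(k,j)$ again has type $t(k,j)$.

By Step 2, the base-$B_k$ digit of $n$ at position $p_k$ lies in $D_1$, and all its other digits lie in $D_0$. Finally, $n<2^{m+1}<B_k^{p_k+3}$. Hence $n\in T_k$, with $N=p_k+3$, for every $2\le k\le K$. ∎

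## 6. Proofs of the main results

### Proof of Theorem A

For $c\ge2$, put
$$E_c=\{n\in G_c:\lg n\in H\}.$$
By Section 5, $E_c$ has density zero and $\{\lg n:n\in E_c\}=H$.

To apply Proposition 6, we need to decide membership in $E_c$ with a number of heads that depends neither on $c$ nor on the base. We achieve this by making both parameters part of the input. Let $\mathcal L$ be the language of all words
$$1^c\,\#\,1^B\,\#\,1^{d_0}\,\#\,1^{d_1}\,\#\cdots\#\,1^{d_{N-1}}\,\#$$
such that $c,B\ge2$, $N\ge1$, $0\le d_i<B$, and $n=\sum_id_iB^i$ does not belong to $E_c$.

**Claim.** The language $\mathcal L$ is decidable in logarithmic space.

Let the input have length $\lambda$. By (F3), any bit of $n$ can be computed in space $O(\log\lambda)$. If $n=0$, accept. Otherwise compute $m=\lg n$. Since $m=O(\lambda^2)$, it can be stored in $O(\log\lambda)$ bits. The hypothesis on $H$ lets us test whether $m\in H$ in space $O(\log\lambda)$.

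Next compute $B_1,q_2,B_2,q_3,\dots$ in turn, keeping only the current values. Stop as soon as an intermediate value exceeds $m$. All these numbers have $O(\log\lambda)$ bits.

For each $k\ge2$ with $B_k\le m$, use (F3) to compute the digits
$$\lfloor n/B_k^i\rfloor\bmod B_k\qquad(0\le i\le m+2)$$
one at a time. Testing whether a digit lies in $D_0$ or $D_1$ involves only integers of $O(\log\lambda)$ bits. A finite control checks whether the digit sequence lies in $D_0^*D_1D_0D_00^*$, which is equivalent to $n\in T_k$. This proves the claim.

By (F4), $\mathcal L$ is accepted by an $h$-head automaton for some $h$. **Now fix**
$$c=2^{h+3},\qquad E=E_c.$$

Let $k\ge2$. There is an $h$-head automaton $\mathcal M_k$ over $\{0,\dots,B_k-1\}$ that accepts $d_0\cdots d_{N-1}$ exactly when $\sum_id_iB_k^i\notin E$. It simulates the automaton for $\mathcal L$ as follows. The prefix $1^c\#1^{B_k}\#$ is now fixed, and each block $1^{d_i}\#$ has bounded length. A simulated head in the $i$th block is represented by a head on $d_i$, with its offset in the block kept in the finite control. A simulated head in the prefix is represented by a head on $d_0$, with its position kept in the finite control. No extra heads are needed.

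Apply Proposition 6 to $\mathcal M_k$, with $q=q_k$. It gives a $B_k$-recognizable relation $R$ with
$$\operatorname{quo}(R)=\mathbb Q_{\ge0}\setminus(E\cap T_k).$$
The set $E\setminus T_k$ is finite. Intersect $R$ with the relations $x\ne ny$ for $n\in E\setminus T_k$. The resulting relation has quotient set $\mathbb Q_{\ge0}\setminus E$. Since $B_k$ is a power of $k$, this relation is $k$-recognizable by (F1). ∎

### Proof of Corollary B

Apply Theorem A with $H$ the set of squares, and let $S=\mathbb Q_{\ge0}\setminus E$. The set $E$ is infinite and has density zero, so it is not ultimately periodic. By Lemma 1, $S$ is not semilinear.

Suppose that $S\cap\mathbb N$ were $k$-recognizable for some $k$. Then $E$ would be too. By the pumping lemma, the base-$k$ lengths of the elements of $E$ would include an infinite arithmetic progression. Then $\{\lg n:n\in E\}$ would have bounded gaps, whereas it is the set of squares. ∎

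### Proof of Theorem C

For a Turing machine $M$, let
$$H_M=\{m\ge1:M\text{ halts on the empty input within }\lg m\text{ steps}\}.$$
From $M$ we can compute a linear-space decision procedure for $H_M$, with an explicit space bound.

Given these data, every step in the proof of Theorem A is effective. We obtain in turn the machine for $\mathcal L$, the number $h$, the parameters $c$ and $B_k$, and the automata of Lemma 3 and Proposition 6. The finite set $E\setminus T_k$ is found by testing the integers below $2^{B_k}$. So we can compute an automaton for a $k$-recognizable relation $R_M$ whose quotient set $\mathbb Q_{\ge0}\setminus E$ is automatic in every base.

If $M$ does not halt, then $E$ is empty and $\operatorname{quo}(R_M)=\mathbb Q_{\ge0}$, which is semilinear. If $M$ halts, then $E$ is infinite and has density zero, so $\operatorname{quo}(R_M)$ is not semilinear by Lemma 1. The halting problem therefore makes all three questions undecidable. For the second, take $R'=\mathbb N\times\mathbb N_{>0}$. ∎

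## 7. Concluding remarks

**Bases with a common factor.** For such bases there is a much simpler counterexample. Let $p$ be a prime and $v_p$ the $p$-adic valuation. We claim that
$$S_p=\{\theta\in\mathbb Q_{>0}:v_p(\theta)\text{ is even}\}$$
is $k$-automatic whenever $p\mid k$. (The same parity condition appears, in base 4, in an example of Loxton and van der Poorten recalled in [13].)

Put $a=v_p(k)$ and
$$X=\{k^{2i}u:\ i\ge0,\ u\ge1,\ v_p(u)\text{ is even and less than }2a\}.$$
The set $X$ is $k$-recognizable, and $\operatorname{quo}(X\times X)\subseteq S_p$. Conversely, write $\theta\in S_p$ in lowest terms and multiply its numerator and denominator by a sufficiently high power of $k/p^a$. Both then lie in $X$, which proves the claim.

For all $M,t\ge1$, exactly one of $tM$ and $ptM$ lies in $S_p$. So $S_p\cap\mathbb N$ is not ultimately periodic, and $S_p$ is not semilinear. This argument says nothing about coprime bases such as $2$ and $3$. Corollary B shows that the conjecture cannot be repaired by assuming coprimality, or even by assuming automaticity in every base.

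**Remaining questions.** Our counterexamples are dense in $\mathbb R_{\ge0}$. They leave open whether a Cobham-type theorem holds for the topological closures of automatic sets of rationals. They also do not settle whether one can decide if an automatic set of rationals contains an integer [8, 13].
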